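\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbf R}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}\par\smallskip\noindent}

\title[The Morawetz identity without scattering]
{On the Morawetz identity for global solutions\\ to $NLW$, without scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vega and Visciglia proved an exact Morawetz identity for scattering solutions
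to the energy critical wave equation. We study this identity for arbitrary global
finite energy solutions to $\Box u+\lambda|u|^{p-1}u=0$ on $\R\times\R^n$, $n\ge3$,
with no symmetry, no smallness and no a priori bound. For every $p>1$ and both signs
of $\lambda$, it holds if and only if the potential energy tends to zero in time average.
This is always the case for the defocusing equation, and for the focusing equation with
any subcritical power. For the focusing critical equation it is equivalent to scattering,
and we find the sharp gap by which the identity fails otherwise.
\end{abstract}

\maketitle

We consider real valued solutions to the Cauchy problems
\begin{equation}\label{wave}
\Box u+\lambda|u|^{p-1}u=0,\qquad u(0)=f,\quad \partial_tu(0)=g,\qquad (t,x)\in\R\times\R^n,
\end{equation}
where $\Box=\partial_t^2-\Delta$, $n\geq3$, $p>1$, and $\lambda=1$ (defocusing $NLW$) or
$\lambda=-1$ (focusing $NLW$). We set
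$$2^*=\frac{2n}{n-2},\qquad p_c=2^*-1,\qquad \kappa=\frac12-\frac1{p+1},$$
so that $p<p_c$ if and only if $n\kappa<1$. With $\eta=\mathrm{diag}(-1,1,\dots,1)$, the
energy--momentum tensor is
$$Q_{\alpha\beta}=\partial_\alpha u\,\partial_\beta u-\eta_{\alpha\beta}{\mathcal L},\qquad
{\mathcal L}=\frac12(|\nabla u|^2-|\partial_tu|^2)+\frac{\lambda}{p+1}|u|^{p+1}.$$
By a {\em global solution} we mean a distributional solution such that
\begin{equation}\label{class}
(u,\partial_tu)\in C\big(\R;(\dot H^1\cap L^{p+1})\times L^2\big),\qquad
\partial^\alpha Q_{\alpha\beta}=0\ \hbox{ in }\DD'(\R^{1+n}).
\end{equation}
The second condition is the local conservation of energy and momentum. It is satisfied by classical
solutions and by those given by the usual local Cauchy theory. It implies that
$$E=\int\Big(\frac12|\partial_tu|^2+\frac12|\nabla u|^2+\frac\lambda{p+1}|u|^{p+1}\Big)dx$$
is constant. We do not assume that the norm of $(u,\partial_tu)$ stays bounded.

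We call $\psi\in C^2(\R^n)$ {\em admissible} if, for some number $\psi'(\infty)$,
$$\xx|D^2\psi|+\xx^3|\Delta^2\psi|\in L^\infty,\qquad
\lim_{|x|\to\infty}\Big(\nabla\psi(x)-\psi'(\infty)\frac x{|x|}\Big)=0,$$
and we define
$$\II_\psi(T)=\int_{-T}^T\!\int\Big(\nabla u\,D^2\psi\,\nabla u-\frac14|u|^2\Delta^2\psi
+\lambda\kappa|u|^{p+1}\Delta\psi\Big)dxdt.$$
Our subject is the identity
\begin{equation}\label{id}
\lim_{T\to\infty}\II_\psi(T)=2\,\psi'(\infty)\,E,
\end{equation}
which is an exact form of the Morawetz inequality \cite{Mo}. Vega and Visciglia \cite{VV} proved it for
$p=p_c$ and radial $\psi$, assuming that $u$ belongs to the space $X=X_{loc}\cap L^{\frac{2(n+1)}{n-2}}(\R\times\R^n)$,
where $X_{loc}$ consists of the functions with $(u,\partial_tu)\in C(\R;\dot H^1\times L^2)$ and
$$u\in L^{\frac{2(n+1)}{n-2}}_{loc}\big(\R;L^{\frac{2(n+1)}{n-2}}\big)\cap
L_{loc}^{\frac{2(n+1)}{n-1}}\big(\R;\dot B^{\frac12}_{\frac{2(n+1)}{n-1},2}\big).$$
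Thus their solutions scatter, and their proof reduces \eqref{id} to the behaviour of free waves.

For the defocusing equation it has since become clear that scattering is not needed. The inward energy,
and with it the defect in \eqref{id}, tends to zero as $t\to+\infty$. This is due to Shen \cite{Sh} for conformal and
superconformal subcritical powers, and to Li and Shen \cite{LS} for $1+\frac2{n-1}<p<1+\frac4{n-1}$.
Their arguments use the sign of the potential energy.

For the focusing critical equation there is by now a detailed theory of {\em bounded} global solutions.
Duyckaerts, Jia, Kenig and Merle \cite{DJKM} obtained soliton resolution along a sequence of times for
$n=3,4,5$. For $n=3$, Chen, Holmer and Shen \cite{CHS} have recently obtained it along a subsequence of any
sequence of times, with fixed velocities. For the focusing subcritical equation the asymptotic results
we know require smallness, symmetry, a bound on a critical norm, or other conditions on the solution; see
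for instance \cite{AS} for integrated decay inside timelike cones. We know of no previous proof of \eqref{id} for
general global solutions, for any focusing subcritical power.

Our first result shows that in this range the existence of the solution is the only hypothesis needed.

\begin{thm}\label{main}
Let $n\ge3$. Assume that $\lambda=-1$ and $1<p<p_c$, or that $\lambda=1$ and $p>1$. Then every global solution
to \eqref{wave} satisfies \eqref{id} for every admissible $\psi$. Moreover
\begin{equation}\label{pot}
\lim_{T\to\infty}\frac1T\int_{-T}^T\!\int|u|^{p+1}dxdt=0,
\end{equation}
and
\begin{equation}\label{equi}
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\!\int|\partial_tu|^2dxdt=
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\!\int|\nabla u|^2dxdt=E.
\end{equation}
\end{thm}

\begin{remark}
The main content is the focusing case. There the integrand of $\II_\psi$ has no sign even for convex $\psi$,
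and the limit in \eqref{id} is an improper integral in time. Formula \eqref{equi} is an averaged form of the
equipartition of energy \cite{Br}.
\end{remark}

\begin{remark}
Our multipliers need not be radial. On the other hand \cite{VV} only asks $\Delta^2\psi$ to be bounded. We impose
decay, which in particular makes $|u|^2\Delta^2\psi$ integrable in $x$. All the multipliers used in the applications in
\cite{VV} are admissible.
\end{remark}

Next we show that for the focusing critical equation the hypothesis of \cite{VV} is also necessary.
We say that $u\in X_{loc}$ scatters forward if $u\in L^{\frac{2(n+1)}{n-2}}((0,\infty)\times\R^n)$, and similarly backward. Let
$W=(1+\frac{|x|^2}{n(n-2)})^{-\frac{n-2}2}$ be the ground state and $E_W=\frac1n\int|\nabla W|^2$ its energy.

\begin{thm}\label{crit}
Let $n\ge3$, $\lambda=-1$, $p=p_c$. Let $u\in X_{loc}$ be a global solution and let $\psi$ be admissible with $\psi'(\infty)=1$. Then
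\eqref{id}, \eqref{pot} and $u\in X$ are equivalent. More precisely, if $u$ fails to scatter in exactly $j\in\{1,2\}$ time
directions, then $E\ge E_W$ and all limit points as $T\to\infty$ of
$$\frac1{\log T}\int_1^T\II_\psi(t)\,\frac{dt}t$$
belong to the interval
\begin{equation}\label{gap}
\Big[(2-j)E,\ (2-j)E+j\sqrt{E^2-E_W^2}\Big].
\end{equation}
\end{thm}

\begin{remark}
The Lorentz transform of $W$ with velocity $\ell$ has energy $E=E_W(1-|\ell|^2)^{-1/2}$ and momentum $\ell E$. By \eqref{IM} below it satisfies
$\II_\psi(T)\to2|\ell|E=2\sqrt{E^2-E_W^2}$. Hence for $j=2$ the upper bound is attained at every energy $E\geq E_W$.
The lower bound is attained by stationary solutions.
\end{remark}

\begin{remark}
For bounded solutions with $n\le5$, information of this type along a sequence of times can be read off from \cite{DJKM}.
For bounded solutions with $n=3$, the results of \cite{CHS} are finer than theorem \ref{crit}.
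What is added here is that neither boundedness nor a restriction on $n$ is needed. We do not prove that $\II_\psi(T)$ converges when $u$ does not scatter.
\end{remark}

The last result covers the remaining powers.

\begin{thm}\label{super}
Let $n\ge3$, $\lambda=-1$, $p>p_c$. Let $u$ be a global solution and let $\psi$ be admissible with $\psi'(\infty)=1$. Then all limit points of
$\frac1T\int_0^T\II_\psi(t)dt$ belong to $[0,2E]$, and \eqref{id}, \eqref{pot}, \eqref{equi} are equivalent.
\end{thm}

\begin{remark}
Thus, when $\psi'(\infty)\neq0$, \eqref{id} is equivalent to \eqref{pot} for every power and both signs. We have not been able to decide whether
\eqref{pot} can fail in the focusing supercritical case.
\end{remark}

Let us describe the proofs and their sources. Levine's concavity method \cite{Le} was used in \cite{DKM} to bound global
solutions along a sequence of times. We use it to show that the squared energy norm is an $A_1$ weight in time. We can then take weak limits of $Q$ at
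large scales; such limits were studied in a different regime in \cite{BNO}. The limit tensor may a priori transport energy faster than light. We confine it to
the light cone by a continuity argument over Lorentz frames, and then integrate on hyperboloids with shifted vertex, as in \cite{Kl}. This gives \eqref{id} in time average. To remove the average we use the
classical fact that the flux of null momentum through a null hyperplane is nonnegative whatever the sign of $\lambda$. In the critical case, the regularized self--similar
identity and the choice of times by a maximal function follow \cite{DJKM}, and the exclusion of self--similar solutions follows Kenig and Merle \cite{KM}.

\medskip

{\bf Notation.}
We write $r=|x|$ and $\xx=\sqrt{1+|x|^2}$, and $B_R$ is the ball of radius $R$ in $\R^n$. The radial derivative and the tangential gradient are $\partial_r$ and $\nabla_\tau$. We set
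$$a=\frac{n-2}2,\qquad S=t\partial_t+x\cdot\nabla,\qquad e=Q_{00},\qquad m=-\partial_tu\,\nabla u,$$
$$h=|\nabla_{t,x}u|^2+|u|^{p+1},\qquad N(t)=\int h\,dx,\qquad V(t)=\int|u|^{p+1}dx.$$
The symbols $\grad$, $\dv$, $\tr$ refer to $\eta$; thus $\grad\varphi=(-\partial_t\varphi,\nabla\varphi)$. For a vector field $Y$ we write
$Q:\partial Y=Q_{\alpha\beta}\partial^\alpha Y^\beta$. We use freely Hardy's inequality $\|v/r\|_{L^2}\le C\|\nabla v\|_{L^2}$ for $v\in\dot H^1$, which also holds with both norms taken outside $B_R$.

\section{On the size of the energy norm}

By \eqref{class}, for every bounded Lipschitz vector field $Y$,
\begin{equation}\label{cons}
\frac d{dt}\int Q(\partial_t,Y)\,dx=-\int Q:\partial Y\,dx.
\end{equation}
If $Z$ is constant then $Q:\partial(\varphi Z)=Q(Z,\grad\varphi)$, while $Q:\partial(\varphi S)=\varphi\tr Q+Q(S,\grad\varphi)$.
The equation also gives
\begin{equation}\label{lag}
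-\tfrac12\Box(u^2)=\dv(u\grad u)=|\nabla u|^2-|\partial_tu|^2+\lambda|u|^{p+1}.
\end{equation}
An admissible $\psi$ satisfies $|\nabla\Delta\psi|\le C\xx^{-2}$, by the interior gradient estimate for the Poisson equation. As in \cite{PV,VV}, let
$$M_\psi(t)=\int\Big(\nabla\psi\cdot m-\frac12\Delta\psi\;u\,\partial_tu\Big)dx,\qquad\hbox{so that }|M_\psi|\le CN.$$
By \eqref{cons} and \eqref{lag}, $M_\psi'(t)$ is the space integral in the definition of $\II_\psi$. Hence
\begin{equation}\label{IM}
\II_\psi(T)=M_\psi(T)-M_\psi(-T)=M_\psi(T)+\check M_\psi(T),
\end{equation}
where $\check M_\psi$ is associated with the solution $u(-t,x)$. It is therefore enough to study $t\to+\infty$.

\begin{prop}\label{A1}
Every global solution has the following properties.
\begin{enumerate}
\item[(i)] $\int_IN\,dt\le C(p)\,|I|\,N(t_0)$ for every bounded interval $I$ and every $t_0\in I$.
\item[(ii)] $\sup_{T>0}\frac1T\int_0^TN^{1+\delta}dt<\infty$ for some $\delta>0$.
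\item[(iii)] $\limsup_{T\to\infty}\frac1T\int_0^T\int_{|x|>2\Lambda T}h\,dxdt\le C/\Lambda$ for every $\Lambda\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta(x)$ be smooth and Lipschitz, with $0\le\zeta\le1$. Let $K_\zeta$, $D_\zeta$, $V_\zeta$, $N_\zeta$, $E_\zeta$ be the integrals of
$|\partial_tu|^2$, $|\nabla u|^2$, $|u|^{p+1}$, $h$, $e$ against $\zeta^2dx$. Note that $u(t)-f=\int_0^t\partial_tu\in L^2$.
We claim that, with $L\geq1$ and $C$ depending only on $p$,
\begin{equation}\label{lev}
\frac1T\int_0^TN_\zeta\,dt\le C\mu\quad\hbox{if}\quad
\mu>\sup_{[0,LT]}\Big(N_\zeta(0)+|E_\zeta(t)|+\|\nabla\zeta\|_{L^\infty}^2\|u(t)-f\|_{L^2}^2\Big).
\end{equation}
This is clear for $\lambda=1$, so let $\lambda=-1$. The function $y=\|\zeta(u-f)\|_{L^2}^2$ is $C^2$, and
$$\frac{y''}2=K_\zeta-D_\zeta+V_\zeta+\int\zeta^2\big(\nabla f\cdot\nabla u-f|u|^{p-1}u\big)dx-2\int\zeta(u-f)\nabla\zeta\cdot\nabla u\,dx.$$
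Fix $2<2\beta<q<p+1$. Since
$$K_\zeta-D_\zeta+V_\zeta=\Big(1+\frac q2\Big)K_\zeta+\Big(\frac q2-1\Big)D_\zeta+\Big(1-\frac q{p+1}\Big)V_\zeta-qE_\zeta,$$
Young's inequality gives, on $[0,LT]$,
\begin{equation}\label{ypp}
y''\ge(2+q)K_\zeta+c(D_\zeta+V_\zeta)-C_0\mu .
\end{equation}
Let $w=\sqrt{y+\ep}$. Then $w'(0)=0$ and $|w'|^2\le K_\zeta$, so $2ww''\ge q|w'|^2-C_0\mu$. Put $B^2=C_0\mu/(q-2\beta)$.
Whenever $w'\ge B$ we have $ww''\ge\beta|w'|^2>0$.

Suppose that $w'$ reaches $B$ for the first time at $t_1\le T$. Then $w'\ge B$ on $[t_1,LT]$, and $w^{1-\beta}$ is positive and concave there.
Its tangent line at $t_1$ vanishes at the time
$$t_1+\frac{w(t_1)}{(\beta-1)B}\le\frac{\beta T}{\beta-1}+\frac{\sqrt\ep}{(\beta-1)B}.$$
This is impossible for $L=2\beta/(\beta-1)$ and small $\ep$. Hence $w'<B$ on $[0,T]$, and letting $\ep\to0$ we get $y'(T)\le2B^2T$.
Integrating \eqref{ypp} over $[0,T]$ we obtain \eqref{lev}.

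The choice $\zeta=1$, together with time translation and reversal, gives (i). Property (i) says that $N$ is a Muckenhoupt $A_1$ weight, unless $u\equiv0$. So (ii) follows from the
reverse H\"older inequality $\frac1{|I|}\int_IN^{1+\delta}\le C(\frac1{|I|}\int_IN)^{1+\delta}$ of \cite{CF}.

For (iii) take $\zeta=\zeta_0(x/\Lambda T)$, with $\zeta_0=0$ on $B_1$ and $\zeta_0=1$ outside $B_2$. Then $N_\zeta(0)\to0$ as $T\to\infty$. By (i) and \eqref{cons}, for $0\le t\le LT$,
$$|E_\zeta(t)-E_\zeta(0)|\le C/\Lambda,\qquad\|u(t)-f\|_{L^2}^2\le CT^2.$$
Now apply \eqref{lev}.
\end{proof}

\section{On the scaling limits of global solutions}

Given $T_k\to\infty$, let $u_k(t,x)=T_k^a\,u(T_kt,T_kx)$. Then
$$\Box u_k+\lambda\gamma_k|u_k|^{p-1}u_k=0,\qquad\gamma_k=T_k^{2-a(p-1)}.$$
We define $Q_k,e_k,m_k,h_k,N_k,V_k$ as before, with $\gamma_k|u_k|^{p+1}$ in place of $|u|^{p+1}$. The energy is still $E$, and $N_k(t)=N(T_kt)$.
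If $\psi_k(x)=(\psi(T_kx)-\psi(0))/T_k$, then $M_k(t):=M_\psi(T_kt)$ is the Morawetz functional of $u_k$ with multiplier $\psi_k$. We have
$$|\nabla\psi_k|+r|D^2\psi_k|+r^2|\nabla\Delta\psi_k|\le C,$$
and $\nabla\psi_k\to\psi'(\infty)x/r$ uniformly outside any ball centered at the origin.

By proposition \ref{A1}, the $N_k$ are equi--integrable on each interval $[0,L]$, and the measures $h_k\,dxdt$ are tight on $[0,L]\times\R^n$, with mass at most $CL$.
After extraction, on $\{t\ge0\}$ we have $u_k\to U$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$, and
$$\partial_\alpha u_k\,\partial_\beta u_k\rightharpoonup A_{\alpha\beta},\qquad\gamma_k|u_k|^{p+1}\rightharpoonup\nu,\qquad Q_k\rightharpoonup\QQ$$
as measures, against bounded continuous functions on each strip $[0,L]\times\R^n$. We call $(U,A,\nu,\QQ)$ a {\em scaling limit}. The matrix $A$ is positive semidefinite,
and none of these measures charges a hyperplane $\{t=const\}$. The data of $u_k$ concentrate at the origin, so \eqref{cons} gives
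\begin{equation}\label{limcons}
\iint\QQ:\partial Y=EY^0(0)-\sum_{i=1}^nP_iY^i(0)\qquad\forall\,Y\in C_c^1(\R^{1+n}),
\end{equation}
where $P=\int m\,dx$.

We shall often use the following remark. If $|G_k'|\le CN_k$, then the functions $G_k$ are equicontinuous. Hence, if their averages over all subintervals of a compact interval converge,
they converge uniformly on it. By \eqref{cons} this applies to $G_k=\int\varphi_ke_k\,dx$ when the $\varphi_k(x)$ are uniformly bounded and uniformly Lipschitz.

\begin{lem}\label{U0}
If $\lambda=1$, then $\nu=0$. If $p\neq p_c$ or $\nu=0$, then $U=0$.
\end{lem}

\begin{proof}
Let $\lambda=1$ and $\psi=\xx$. Then $N$ is bounded, $D^2\psi\ge0$, $\Delta\psi\ge\xx^{-1}$ and $\Delta^2\psi\le0$. So \eqref{IM} gives the Morawetz estimate
$\iint\xx^{-1}|u|^{p+1}<\infty$. After rescaling, this shows that $\nu$ vanishes on compact subsets of $\{t>0\}$.

If $p<p_c$, then $\gamma_k\to\infty$, so $U=0$. If $p=p_c$, then $\gamma_k=1$, so $\nu=0$ implies $U=0$. If $p>p_c$, then $\gamma_k\to0$, so $\gamma_k|u_k|^p\to0$ in
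$L^{(p+1)/p}$ on strips. The data of $u_k$ tend weakly to zero. Hence $U$, extended by zero to $t<0$, solves $\Box U=0$, and $U=0$.
\end{proof}

In the rest of this section {\em we assume that $U=0$}. Passing to the limit in \eqref{lag}, and recalling that $\nu=0$ if $\lambda=1$, we get
\begin{equation}\label{struct}
\tr A=\nu,\qquad\QQ=A-\kappa\nu\,\eta.
\end{equation}
For a constant timelike vector $Z$ we have $\QQ(Z,Z)=A(Z,Z)+\kappa|\eta(Z,Z)|\nu$. Writing $\tr A=\nu$ in an orthonormal frame whose first vector is parallel to $Z$, we see that
\begin{equation}\label{wec}
|A|+\nu+|\QQ|\le C_Z\,\QQ(Z,Z).
\end{equation}

\begin{lem}\label{cone}
The measures $A$, $\nu$, $\QQ$ are supported in $\Gamma=\{|x|\le t\}$.
\end{lem}

\begin{proof}
Fix a unit vector $\omega$. For $0\le\beta<1$ let $s_\beta=t-\beta x\cdot\omega$ and $Z_\beta=-\grad s_\beta=\partial_t+\beta\omega\cdot\nabla$.
The set of $\beta$ such that $\QQ$ is supported in $\{s_\beta\ge0\}$ is closed in $[0,1)$ and contains $0$. It suffices to show that if it contains $\beta$, then it contains every
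$\beta'>\beta$ close to $\beta$.

Let $\theta\in C^1(\R)$ be nonincreasing, with $\theta'=-1$ on $[0,L]$ and $\theta=0$ on $[L+1,\infty)$. Let $\chi_R=\chi(t/R,x/R)$ be a standard cutoff. Take
$Y=\chi_R\theta(s_\beta)Z_\beta$ in \eqref{limcons}. The term containing $\grad\chi_R$ is bounded uniformly in $R$, because $|\QQ|(\{t\le R\})\le CR$.
The other term is $\iint\chi_R|\theta'|\QQ(Z_\beta,Z_\beta)$. By \eqref{wec} it follows that
\begin{equation}\label{strip}
|\QQ|(\{s_\beta\le L\})<\infty\qquad\forall L>0.
\end{equation}
Again by \eqref{wec}, $\QQ(Z_\beta,Z_{\beta'})\ge0$ for $\beta'$ close to $\beta$. Let $\phi\in C^1(\R)$ be bounded, Lipschitz and nonincreasing, positive on $(-\infty,0)$ and zero on $[0,\infty)$.
Take $Y=\chi_R\theta(s_\beta)\phi(s_{\beta'})Z_\beta$, which vanishes at the origin. By \eqref{strip} the term containing $\grad\chi_R$ now tends to zero as $R\to\infty$. We obtain
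$$\iint|\theta'|\,\phi\;\QQ(Z_\beta,Z_\beta)+\iint\theta\,|\phi'|\;\QQ(Z_\beta,Z_{\beta'})=0 .$$
Both terms are nonnegative and $L$ is arbitrary. By \eqref{wec}, all three measures vanish on $\{s_{\beta'}<0\}$.
\end{proof}

\begin{lem}\label{mono}
If $p<p_c$, then $\nu=0$. For any $p$, if $\nu=0$ then $A(S,S)=0$.
\end{lem}

\begin{proof}
For $0<\delta<1$ let $S_\delta=S+\delta\partial_t$ and $\rho=\sqrt{(t+\delta)^2-|x|^2}$, so that $\grad\rho=-S_\delta/\rho$. On $\Gamma$ we have $\rho^2\ge\delta^2+2\delta t$.
Hence the sets $\Gamma\cap\{\rho\le L\}$ are compact. Let $0<b<1$, and let $\theta$ be smooth and nonincreasing, equal to $1$ on $[0,L+1]$ and to $0$ on $[L+2,\infty)$.
By lemma \ref{cone} we may take $Y=\theta(\rho)\rho^{-b}S_\delta$ in \eqref{limcons}. By \eqref{struct},
$$\tr\QQ=(1-(n+1)\kappa)\nu,\qquad\QQ(S_\delta,S_\delta)=A(S_\delta,S_\delta)+\kappa\rho^2\nu\ge0 .$$
The term containing $\theta'$ is nonnegative. Dropping it we get
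$$\iint\theta(\rho)\rho^{-b}\Big[\big(1-(n+1-b)\kappa\big)\nu+b\rho^{-2}A(S_\delta,S_\delta)\Big]\le E\delta^{1-b}.$$
If $p<p_c$, choose $b$ so close to $1$ that $(n+1-b)\kappa<1$. If $\nu=0$, any $b$ will do. Since $\rho\le L+1$ on $\Gamma\cap\{t\le L\}$, the lemma follows as $\delta\to0$.
\end{proof}

\begin{lem}\label{rad}
Let $I\subset(0,\infty)$ be a compact interval, and assume that $\nu$ and $A(S,S)$ vanish on $I\times\R^n$. Then on $I\times\R^n$ the measure $A$ is carried by $\{|x|=t\}$, and
\begin{equation}\label{out}
\int_I\int\Big(|\partial_tu_k+\partial_ru_k|^2+|\nabla_\tau u_k|^2+\frac{|u_k|^2}{r^2}\Big)dxdt\to0.
\end{equation}
Consequently the integrals of $|\partial_tu_k|^2$, $|\nabla u_k|^2$ and $m_k\cdot x/r$ over $I\times\R^n$ all tend to $E|I|$.
\end{lem}

\begin{proof}
Let $\alpha\geq0$ be the density of $A$ with respect to $|A|$, and let $y=x/t$, so that $|y|\le1$. From $\alpha(S,S)=0$ we get $\alpha(S,\cdot)=0$, hence
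$\alpha_{00}=\sum\alpha_{ij}y_iy_j$. From $\tr A=0$ we get $\alpha_{00}=\sum\alpha_{ii}$. Therefore $|y|=1$ and $\alpha_{ij}=\alpha_{00}y_iy_j$. So $\alpha$ vanishes on tangential vectors and on
$S/t=\partial_t+\partial_r$. This handles the first two terms in \eqref{out}.

For the third term, note that $\nabla u_k\to0$ in $L^2$ on $I\times B_\ep$ and on $I\times B_R^c$, for small $\ep$ and large $R$. Use Hardy's inequality in these two regions (with a cutoff in the first one),
and $u_k\to0$ in $L^2_{loc}$. The last assertion follows from \eqref{out} and $\int e_k\,dx=E$.
\end{proof}

\begin{lem}\label{speed}
There is a continuous function $F$, with $0\le F(t)\le Et$, such that $F(t)dt$ is the time marginal of the measure $|x|\QQ_{00}$. For every $t\geq0$,
$$\int_0^tM_k(s)\,ds\to\psi'(\infty)F(t).$$
\end{lem}

\begin{proof}
We work on $[0,L]$, with $\chi\in C_c^\infty(\R^n)$ equal to $1$ on $B_{L+1}$. The functions $\int\chi|x|e_k\,dx$ converge uniformly, and we call $F$ their limit.
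The bounds on $F$ hold because $\QQ_{00}\geq0$ is supported in $\Gamma$ and has marginal $E\,dt$.
By lemma \ref{cone} and Hardy's inequality, the region $|x|>L+1$ contributes $o(1)$ to $\int_0^tM_k$. So \eqref{cons} gives
$$\int_0^tM_k\,ds=\Big[\int\chi\Big(\psi_ke_k-\frac14\Delta\psi_k|u_k|^2\Big)dx\Big]_0^t+o(1).$$
The integral in brackets has derivative $O(N_k)$. Its time averages converge to those of $\psi'(\infty)F$, since $\psi_k\to\psi'(\infty)|x|$ locally uniformly and
$\int|\chi\Delta\psi_k||u_k|^2dx\le C\|\chi u_k\|_{L^2}N_k^{1/2}$. Hence it converges uniformly to $\psi'(\infty)F$.
\end{proof}

\section{Proof of theorem \ref{main}}

The previous section controls time averages of $M_\psi$. To control $M_\psi(T)$ itself we must rule out short bursts of energy near $x=0$, at all scales between $1$ and $T$.
In the next two lemmas $\lambda=-1$, $T$ is large, and {\em time is measured from $T$}. We put
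$$\CC_R=[-R,R]\times B_R,\qquad\ep=\frac1T\iint_{\CC_{T/4}}\Big(h+\frac{|u|^2}{T^2}\Big)dxdt.$$
The constants depend only on $n$ and $p$.

\begin{lem}\label{null}
We have
\begin{equation}\label{morrey}
\iint_{\CC_R}\Big(\frac hR+\frac{|u|^2}{R^3}\Big)dxdt\le C\ep\qquad\hbox{for }1\le R\le T/16,
\end{equation}
\begin{equation}\label{tang}
\iint_{\CC_{T/8}\cap\{|t|\le\frac45r\}}\Big(\Big|\partial_tu+\frac tr\partial_ru\Big|^2+|\nabla_\tau u|^2\Big)\frac{dxdt}r\le C\ep .
\end{equation}
\end{lem}

\begin{proof}
For a unit vector $\omega$ let $Z=\partial_t+\omega\cdot\nabla=\grad(x\cdot\omega-t)$. This vector is null, so $Q(Z,Z)=|Zu|^2$.
Let $\chi\geq0$ be supported in $\CC_{T/4}$ and equal to $1$ on $\CC_{T/8}$, with gradient $O(1/T)$. Let $\Phi(s)=\max(-1,\min(1,s/\delta))$. Integrating \eqref{cons} with
$Y=\chi\Phi(x\cdot\omega-t)Z$ we get
\begin{equation}\label{flux}
\frac1\delta\iint_{\CC_{T/8}\cap\{|x\cdot\omega-t|<\delta\}}|\partial_tu+\omega\cdot\nabla u|^2dxdt\le C\ep\qquad\forall\,\delta>0 .
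\end{equation}
Take $\delta=2R$, and let $\pm\omega$ run over the coordinate vectors. This gives $\iint_{\CC_R}|\nabla_{t,x}u|^2\le CR\ep$ for $R\le T/8$.

Let $c_R$ be the mean of $u$ on $\CC_R$. By Poincar\'e's inequality, the mean of $|u-c_R|^2$ on $\CC_R$ is at most $C\ep R^{2-n}$. Hence $|c_{R/2}-c_R|^2\le C\ep R^{2-n}$.
Also $|c_R|^2\le C\ep T^{2-n}$ for $T/16\le R\le T/8$. Summing a geometric series we get $|c_R|^2\le C\ep R^{2-n}$, and so $\iint_{\CC_R}|u|^2\le CR^3\ep$ for $R\le T/8$.
Testing \eqref{lag} against a cutoff adapted to $\CC_{2R}$ bounds $\iint_{\CC_R}|u|^{p+1}$, and \eqref{morrey} follows.

Next integrate \eqref{flux} over $\omega$ and let $\delta\to0$. At a point where $s=t/r\in(-1,1)$, the integrand converges to
$$\frac{c_n(1-s^2)^{\frac{n-3}2}}r\Big(|\partial_tu+s\,\partial_ru|^2+\frac{1-s^2}{n-1}|\nabla_\tau u|^2\Big),\qquad c_n>0.$$
Fatou's lemma gives \eqref{tang}.
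\end{proof}

\begin{lem}\label{wedge}
Let $p\ne p_c$ and ${\mathcal W}=\{|t|\le\xx/4,\ |x|\le T/100\}$. Then
$$\iint_{\mathcal W}\Big(\frac h\xx+\frac{|u|^2}{\xx^3}\Big)dxdt\le C\big(\ep+\ep^{\frac2{p+1}}\big).$$
\end{lem}

\begin{proof}
In the region $|t|<r$ write $t=\rho\sinh\xi$ and $r=\rho\cosh\xi$. The volume element is $\rho^n\cosh^{n-1}\!\xi\,d\rho\,d\xi\,d\omega$. The fields
$$\partial_\rho=S/\rho,\qquad Z=\rho^{-1}\partial_\xi=\cosh\xi\,\Big(\partial_t+\frac tr\partial_r\Big)$$
are orthonormal, with $Z$ timelike. Let $\varphi=\zeta(\rho)\theta(\xi)^2/\rho$. Here $\theta\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$, and $\zeta\geq0$ is supported in $[1,T/50]$,
equals $1$ on $[2,T/100]$ and satisfies $|\zeta'|\le C/\rho$. Set
$${\mathcal G}=\iint\varphi|\partial_\rho u|^2,\qquad{\mathcal P}=\iint\varphi|u|^{p+1},\qquad{\mathcal H}=\iint\varphi\frac{|u|^2}{\rho^2}.$$
We write $\mathrm{Err}$ for any quantity bounded by $C\ep+C\sqrt{\ep({\mathcal G}+{\mathcal H})}$. In the computations below, the terms containing $\zeta'$ are $O(\ep)$ by \eqref{morrey}.
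The terms containing $Zu$ or $\nabla_\tau u$ are $\mathrm{Err}$, by \eqref{tang} and Cauchy--Schwarz.

We have
$$Q:\partial(S/\rho)=\rho^{-1}\big(|\nabla_\tau u|^2-|Zu|^2-n{\mathcal L}\big),\qquad Q(\partial_\rho,Z)=\partial_\rho u\,Zu,$$
and $2{\mathcal L}=|\partial_\rho u|^2+|\nabla_\tau u|^2-|Zu|^2-\frac2{p+1}|u|^{p+1}$. So \eqref{cons} with $Y=\varphi S$ gives
\begin{equation}\label{w1}
{\mathcal P}=\frac{p+1}2\,{\mathcal G}+\mathrm{Err}.
\end{equation}
An integration by parts in $\rho$ gives
\begin{equation}\label{w2}
\iint\varphi\,\frac u\rho\,\partial_\rho u=-a{\mathcal H}+O(\ep).
\end{equation}
Testing \eqref{lag} against $\varphi$ and using \eqref{w2}, we find ${\mathcal P}={\mathcal G}+a{\mathcal H}+\mathrm{Err}$. Together with \eqref{w1}, this yields
\begin{equation}\label{w3}
\frac{p-1}2\,{\mathcal G}=a{\mathcal H}+\mathrm{Err}.
\end{equation}

Suppose $p>p_c$, that is $a(p-1)>2$. Expanding $\iint\varphi|\partial_\rho u+au/\rho|^2\ge0$ and using \eqref{w2}, we get ${\mathcal G}\ge a^2{\mathcal H}-C\ep$.
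Then \eqref{w3} gives ${\mathcal H}=\mathrm{Err}$.

Suppose $p<p_c$. By H\"older's inequality and \eqref{morrey},
$$R^{-3}\iint_{\CC_R}|u|^2\le C\ep^{\frac2{p+1}}R^{2(n\kappa-1)}.$$
The exponent of $R$ is negative, so summing over dyadic $R$ we get ${\mathcal H}\le C\ep^{\frac2{p+1}}$.

In both cases \eqref{w1} and \eqref{w3} give ${\mathcal G}+{\mathcal P}+{\mathcal H}\le C(\ep+\ep^{\frac2{p+1}})$. On ${\mathcal W}\setminus\CC_4$ we have $\varphi=1/\rho$ and $\rho\sim\xx$.
So the lemma follows from this bound, \eqref{tang}, and \eqref{morrey} with $R=4$.
\end{proof}

\begin{prop}\label{point}
Assume that $\nu=0$ for every scaling limit of $u$. If $\lambda=-1$ and $p=p_c$, assume also that $V(t)\to0$ as $t\to\infty$. Then
$M_\psi(t)\to\psi'(\infty)E$ as $t\to\infty$, for every admissible $\psi$.
\end{prop}

\begin{proof}
Let $T_k\to\infty$ and extract a scaling limit. By lemmas \ref{U0} and \ref{mono}, lemma \ref{rad} applies on every compact interval in $(0,\infty)$. We must show that $M_k(1)\to\psi'(\infty)E$.
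Let $\chi(x)$ be a cutoff supported in $B_{1/100}$ and equal to $1$ near $0$. Split $M_k=M_k^{in}+M_k^{out}$ by inserting $\chi$ and $1-\chi$ in the integral.

\step{First step: the outer part.}
By \eqref{cons}, \eqref{lag} and the bounds on $\psi_k$, the derivative of $M_k^{out}$ is $O(N_k)$. By lemma \ref{rad}, its average over any interval in $[\frac12,2]$ tends to $\psi'(\infty)E$.
Hence $M_k^{out}(1)\to\psi'(\infty)E$.

\step{Second step: the inner part, when $\lambda=1$ or $V(t)\to0$.}
In this case $N$ is bounded. Let $\tilde\chi\geq0$ be supported in $B_{1/4}$ and equal to $1$ on $B_{1/100}$. By lemma \ref{rad}, $\int\tilde\chi e_k\,dx\to0$ uniformly on $[\frac12,2]$.
The potential energy is nonnegative or tends to zero, so $\int\tilde\chi|\nabla_{t,x}u_k(1)|^2dx\to0$. Hardy's inequality gives $M_k^{in}(1)\to0$.

\step{Third step: the inner part, when $\lambda=-1$ and $p\neq p_c$.}
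Take $T=T_k$ in lemma \ref{wedge}. The rescaled cylinder $[\frac34,\frac54]\times\overline{B}_{1/4}$ does not meet $\{|x|=t\}$, so $\ep\to0$ by lemma \ref{rad}.
With time measured from $T$, let $\Xi=\chi(x/T)\theta(4t/\xx)$, with $\theta$ as in lemma \ref{wedge}. Then $\Xi$ is supported in ${\mathcal W}$ and $|\nabla_{t,x}\Xi|\le C/\xx$.
Integrate \eqref{cons} with $Y=\Xi\,\nabla\psi\cdot\nabla$, and \eqref{lag} against $\Xi\Delta\psi$, over $t>0$. We obtain
$$|M_k^{in}(1)|\le C\iint_{\mathcal W}\Big(\frac h\xx+\frac{|u||\nabla_{t,x}u|}{\xx^2}\Big)dxdt,$$
which tends to zero by lemma \ref{wedge}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By lemmas \ref{U0} and \ref{mono}, every scaling limit of $u(t,x)$ and of $u(-t,x)$ has $U=0$, $\nu=0$ and $A(S,S)=0$. This gives \eqref{pot}. Lemma \ref{rad}, together with
$\int_0^\delta N_k\le C\delta$, gives \eqref{equi}. Proposition \ref{point} and \eqref{IM} give \eqref{id}.
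\end{proof}

\section{Proof of theorem \ref{crit}}

In this section $\lambda=-1$, $p=p_c$ and $u\in X_{loc}$, so each $u_k$ solves \eqref{wave}. We use the following facts from the local theory; see \cite{KM} for $n\le5$ and \cite{BCLPZ} for $n\geq6$.
Solutions in $X_{loc}$ are unique and obey finite speed of propagation. Small data give global solutions which stay small in $\dot H^1\times L^2$. For every $B$ there is $\delta>0$ such that
data of norm at most $B$, whose free evolution has norm at most $\delta$ in $L^{\frac{2(n+1)}{n-2}}((0,\infty)\times\R^n)$, give a solution which scatters forward.
A solution which scatters forward is asymptotically free, and hence $V(t)\to0$ as $t\to\infty$ (see also \cite{VV}).

Comparing $u$ with the small solution obtained by cutting off the data near a large ball, we get
\begin{equation}\label{ext}
\lim_{R\to\infty}\ \sup_{t\ge0}\int_{|x|>t+R}\Big(h+\frac{|u|^2}{r^2}\Big)dx=0.
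\end{equation}

\begin{lem}\label{scat}
If some scaling limit has $U=0$ and satisfies the assumptions of lemma \ref{rad} on some interval $I$ of positive length, then $u$ scatters forward.
\end{lem}

\begin{proof}
Choose $t_k\in I$ such that $N_k(t_k)\le C$ and the space integral in \eqref{out} tends to zero at $t=t_k$. Let $v_k$ be the free wave with data $(u_k,\partial_tu_k)(t_k)$.
By proposition \ref{free} in Appendix I, $v_k\to0$ in $L^\infty((0,\infty);L^{2^*})$. By the Strichartz estimates, $v_k$ is bounded in $L_t^{\frac{2(n+1)}{n-1}}L_x^{\frac{2n(n+1)}{n^2-2n-1}}$.
By interpolation $v_k\to0$ in $L^{\frac{2(n+1)}{n-2}}((0,\infty)\times\R^n)$. So $u_k$ scatters forward for large $k$, and so does $u$.
\end{proof}

The next lemma adapts the Morawetz estimate of \cite{DJKM} to our averaged bounds. Let
$$\DD(t)=\frac1{t^2}\int_{|x|<2t}|Su+au|^2dx.$$

\begin{lem}\label{log}
We have $\int_1^T\DD(t)\,\frac{dt}t=o(\log T)$ as $T\to\infty$.
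\end{lem}

\begin{proof}
For $0<\delta<1$ let $\phi=((1+\delta)t^2-|x|^2)^{-1/2}$. Then $S\phi=-\phi$ and
$\eta(\grad\phi,\grad u)=\phi^3(Su+\delta t\,\partial_tu)$. Let $QS$ be the vector field dual to $Q(S,\cdot)$. Since $\tr Q+{\mathcal L}=-a\dv(u\grad u)$ when $p=p_c$, we have
$$\dv\big(\phi\,QS+a\phi\,u\grad u\big)=(Su+au)\,\eta(\grad\phi,\grad u).$$
Moreover $\dv(\phi^3u^2S)=2\phi^3u(Su+au)$. Hence $J=\phi\,QS+a\phi\,u\grad u+\frac a2\phi^3u^2S$ satisfies
$$\dv J=\phi^3(Su+au)(Su+au+\delta t\,\partial_tu).$$
In the region $|x|^2\le(1+\frac\delta2)t^2$ this gives
$$\dv J\ge\frac c{t^3}|Su+au|^2-\frac{C\sqrt\delta}t|\partial_tu|^2,\qquad|J|\le C_\delta\Big(h+\frac{|u|^2}{r^2}\Big).$$
Test against $\theta(t)\chi(x/t)$. Here $\chi(y)=1$ for $|y|^2\le1+\frac\delta4$ and $\chi(y)=0$ for $|y|^2\ge1+\frac\delta2$, while $\theta$ is supported in $[1,2T]$, equals $1$ on $[2,T]$, and
satisfies $|\theta'|\le C/t$. By proposition \ref{A1}, the terms containing $\theta'$ are bounded uniformly in $T$, and $\int_1^{2T}N\,dt/t\le C\log T$.
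By \eqref{ext}, the terms containing $\nabla\chi$ are $o(\log T)$, and so is the contribution of the region $|x|^2>(1+\frac\delta4)t^2$ to $\int_1^T\DD\,dt/t$. Thus
$\limsup_{T\to\infty}(\log T)^{-1}\int_1^T\DD\,dt/t\le C\sqrt\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{prop}\label{bubble}
Assume that $u$ does not scatter forward, and that $\DD_k(t):=\DD(T_kt)$ tends to zero in $L^1_{loc}(0,\infty)$. Then $E\ge E_W$, and every scaling limit along $T_k$ satisfies
$U=0$ and $F(1)\le\sqrt{E^2-E_W^2}$.
\end{prop}

\begin{proof}
The function $U$ solves \eqref{wave} in $\{t>0\}$ in the sense of distributions. It vanishes outside $\Gamma$ by \eqref{ext}, and $SU+aU=0$. So $U=t^{-a}w(x/t)$ with $w\in H_0^1(B_1)$.
By proposition \ref{self} in Appendix II, $U=0$. It follows that $Su_k\to0$ in $L^2_{loc}(\{|x|<2t\})$, and therefore $A(S,S)=0$.

\step{First step: choice of times.}
Let $I\subset[\frac12,2]$ be a compact interval of positive length. By lemma \ref{scat}, $\nu(I\times\R^n)>0$. By proposition \ref{A1}(ii) there are $c,C>0$ such that, for large $k$,
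the set of $t\in I$ with $V_k(t)\ge c$ and $N_k(t)\le C$ has measure at least $c$. The maximal function of the restriction of $\DD_k$ to $[\frac14,4]$ tends to zero in measure, and so does $\|u_k(t)\|_{L^2(B_5)}$.
After extraction we can thus find $t_k\to t_*\in I$ such that $V_k(t_k)\ge c$, $N_k(t_k)\le C$, and
\begin{equation}\label{max}
\sup_{0<s<1/4}\frac1s\int_{|t-t_k|<s}\DD_k\,dt\to0,\qquad\|u_k(t_k)\|_{L^2(B_5)}\to0 .
\end{equation}
Since $\DD_k$ is continuous, $\DD_k(t_k)\to0$ as well. Hence
\begin{equation}\label{vel}
\partial_tu_k(t_k)+\frac x{t_*}\cdot\nabla u_k(t_k)\to0\quad\hbox{in }L^2(B_{3t_*/2}).
\end{equation}

\step{Second step: the profiles.}
By G\'erard's theorem \cite{Ge}, after extraction,
$$u_k(t_k)=\sum_{i=1}^J\mu_{i,k}^{-a}\,\phi^i\Big(\frac{x-x_{i,k}}{\mu_{i,k}}\Big)+w_k^J,\qquad\lim_{J\to\infty}\limsup_{k\to\infty}\|w_k^J\|_{L^{2^*}}=0.$$
The parameters are pairwise asymptotically orthogonal, and $\phi^i$ is the weak limit in $\dot H^1$ of $\mu_{i,k}^au_k(t_k,x_{i,k}+\mu_{i,k}\,\cdot)$.
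We keep only the nonzero profiles. There is at least one, since $V_k(t_k)\ge c$. By \eqref{ext} and \eqref{max} we have $\mu_{i,k}\to0$, and we may assume that $x_{i,k}\to t_*\ell_i$ with $|\ell_i|\le1$.

Fix $i$, drop it from the notation, and let $v_k(t,x)=\mu_k^au_k(t_k+\mu_kt,x_k+\mu_kx)$. By proposition \ref{A1}(i) at the time $t_k$, the sequence $v_k$ is bounded in $H^1_{loc}(\R^{1+n})$.
A weak limit $v$ solves the equation and has trace $\phi$ at $t=0$. The first limit in \eqref{max} gives $\partial_tv+\ell\cdot\nabla v=0$. So $v=\phi(x-t\ell)$, and
$$-\Delta\phi+(\ell\cdot\nabla)^2\phi=|\phi|^{p-1}\phi.$$
If $|\ell|=1$, the restriction of $\phi$ to almost every hyperplane orthogonal to $\ell$ is an $\dot H^1\cap L^{p+1}$ solution of $-\Delta\phi=|\phi|^{p-1}\phi$ in $\R^{n-1}$. There $p$ is subcritical, so Pohozaev's identity gives $\phi=0$, which is excluded.
Hence $|\ell|<1$, and $v$ is the Lorentz transform of a nonzero stationary solution. By the sharp Sobolev inequality the latter has energy at least $E_W$. Therefore
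\begin{equation}\label{Ei}
E_i:=\int\Big(\frac12|\nabla\phi^i|^2+\frac12|\ell_i\cdot\nabla\phi^i|^2-\frac1{2^*}|\phi^i|^{2^*}\Big)dx\ge\frac{E_W}{\sqrt{1-|\ell_i|^2}}.
\end{equation}

\step{Third step: conclusion.}
Let $0\le b<1$ and $\varphi=\chi(x)(1-b|x|/t_*)$. We choose the cutoff $\chi$ equal to $1$ near $\overline B_{t_*}$ and supported in $B_{3t_*/2}$, in such a way that $\varphi\ge0$.
The functions $\int\varphi e_k\,dx$ converge uniformly, and their limit near $t_*$ is $E-bF(t)/t_*$. By \eqref{vel},
$$E-\frac{bF(t_*)}{t_*}=\lim_{k\to\infty}\int\varphi\Big(\frac12|\nabla u_k|^2+\frac12\Big|\frac x{t_*}\cdot\nabla u_k\Big|^2-\frac1{2^*}|u_k|^{2^*}\Big)(t_k)\,dx .$$
Insert the profile decomposition. The coefficients are continuous, and the $i$-th profile concentrates at $t_*\ell_i$, so the cross terms tend to zero by orthogonality.
The quadratic part of the remainder is nonnegative, and its $L^{2^*}$ norm is negligible as $J\to\infty$. By \eqref{Ei},
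$$E-\frac{bF(t_*)}{t_*}\ge\sum_i(1-b|\ell_i|)E_i\ge E_W\frac{1-b|\ell_1|}{\sqrt{1-|\ell_1|^2}}\ge E_W\sqrt{1-b^2}.$$
Shrinking $I$ to the point $1$, we get $E-bF(1)\ge E_W\sqrt{1-b^2}$ for all $b\in[0,1)$. The choice $b=0$ gives $E\ge E_W$. Letting $b$ tend to $\sqrt{1-E_W^2/E^2}$ from above gives the bound on $F(1)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{crit}]
If $u$ scatters forward, then $V(t)\to0$, and $M_\psi(t)\to E$ by proposition \ref{point}. Thus $u\in X$ implies \eqref{id} and \eqref{pot}.
Conversely \eqref{pot} implies $u\in X$, by lemmas \ref{U0}, \ref{mono} and \ref{scat}.

Suppose that $u$ does not scatter forward. The function $\overline M(T)=\frac1T\int_0^TM_\psi\,dt$ is bounded by proposition \ref{A1}. For $k\geq2$ let
$$\Sigma_k=\Big\{T\ge k:\ \int_{T/k}^{kT}\DD(t)\,\frac{dt}t\le\frac1k\Big\}.$$
By lemma \ref{log}, Fubini's theorem and Chebyshev's inequality, the complement of each $\Sigma_k$ has logarithmic density zero. Proposition \ref{bubble} applies to every sequence $T_k\in\Sigma_k$.
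Hence $E\ge E_W$. Moreover, by lemma \ref{speed} and a contradiction argument, for every $\delta>0$ there is $k$ such that
$$-\delta\le\overline M(T)\le\sqrt{E^2-E_W^2}+\delta\qquad\forall\,T\in\Sigma_k .$$
Since
$$\int_1^TM_\psi\,\frac{dt}t=\overline M(T)-\overline M(1)+\int_1^T\overline M\,\frac{dt}t,$$
all limit points of the logarithmic means of $M_\psi$ lie in $[0,\sqrt{E^2-E_W^2}]$. Adding the two time directions by \eqref{IM}, we obtain \eqref{gap}.
The upper end of that interval is strictly less than $2E$, so \eqref{id} fails when $u\notin X$.
\end{proof}

\section{Proof of theorem \ref{super}}

By lemma \ref{U0}, every scaling limit has $U=0$. By lemma \ref{speed}, all limit points of $\frac1T\int_0^TM_\psi\,dt$ lie in $[0,E]$, and the same holds for $\check M_\psi$.
The first assertion follows from \eqref{IM}.

If \eqref{pot} holds, then $\nu=0$ for every scaling limit, in both time directions. Then \eqref{id} and \eqref{equi} follow as in theorem \ref{main}.
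Conversely \eqref{equi} implies \eqref{pot}, by the conservation of energy.

Finally assume \eqref{id}. Since neither of the two averages can exceed $E$ in the limit, $\frac1T\int_0^TM_\psi\,dt\to E$. So $F(t)=Et$ for every scaling limit.
This means that the nonnegative measure $(t-|x|)\QQ_{00}$ vanishes. By \eqref{wec}, $A$, $\nu$ and $\QQ$ are supported in $\{|x|=t\}$.
Take $Y=(t^2-|x|^2)Z$ in \eqref{limcons}, with $Z$ an arbitrary compactly supported smooth field. We obtain $\QQ(S,\cdot)=0$, that is
$$A(S,\cdot)=\kappa\nu\,\eta(S,\cdot).$$
On the support $S$ is null, so $A(S,S)=0$. Since $A$ is positive semidefinite, $A(S,\cdot)=0$, and hence $\nu=0$. The same argument applies to $u(-t,x)$, and \eqref{pot} follows.
\hfill$\Box$

\section{Appendix I}

We prove here the property of free waves used in lemma \ref{scat}. Let $q=\frac{2(n-1)}{n-2}$. The Gagliardo--Nirenberg inequality on the sphere $\partial B_r$ reads
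\begin{equation}\label{GN}
\int_{\partial B_r}|v|^{2^*}\le C\|v\|_{L^q(\partial B_r)}^{\frac4{n-2}}\int_{\partial B_r}\Big(|\nabla_\tau v|^2+\frac{|v|^2}{r^2}\Big).
\end{equation}
For $v\in\dot H^1$, integrating $\partial_r|v|^q$ along rays gives
\begin{equation}\label{trace}
\|v\|_{L^q(\partial B_r)}^q\le q\,\|v\|_{L^{2^*}(B_r^c)}^{q-1}\|\nabla v\|_{L^2(B_r^c)}.
\end{equation}

\begin{prop}\label{free}
Let $v_k$ be free waves whose data $(f_k,g_k)$ are bounded in $\dot H^1\times L^2$ and satisfy
$$\|g_k+\partial_rf_k\|_{L^2}+\|\nabla_\tau f_k\|_{L^2}+\|f_k/r\|_{L^2}\to0.$$
Then $\sup_{t\ge0}\|v_k(t)\|_{L^{2^*}}\to0$.
\end{prop}

\begin{proof}
By \eqref{GN}, \eqref{trace} and the conservation of energy, it is enough to show that $\nabla_\tau v_k$ and $v_k/r$ tend to zero in $L^\infty((0,\infty);L^2)$.
For a free wave $v$, an integration by parts shows that $2E-2M_{|x|}(t)$ equals
$$\int\Big(\Big|\partial_tv+\partial_rv+\frac{n-1}{2r}v\Big|^2+|\nabla_\tau v|^2+\frac{(n-1)(n-3)}{4r^2}|v|^2\Big)dx .$$
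This quantity is nonincreasing, by the Morawetz identity with $\psi=\sqrt{\delta^2+|x|^2}$ and $\delta\to0$. For $v=v_k$ it tends to zero at $t=0$. This concludes the proof when $n\ge4$.

When $n=3$, by Poincar\'e's inequality on spheres it only remains to estimate $\bar v_k/r$, where $\bar v_k$ is the spherical mean of $v_k$.
Write $r\bar v_k=G_k(r-t)-G_k(-r-t)$ with $G_k(0)=0$. At $t=0$ we have $(\partial_t+\partial_r)(r\bar v_k)=2G_k'(-r)$, so $\|G_k'\|_{L^2(-\infty,0)}\to0$.
Up to a free wave whose energy tends to zero, we may therefore assume that $G_k=0$ on $(-\infty,0)$. Then for $t\ge0$,
$$\int\frac{|\bar v_k(t)|^2}{r^2}dx=4\pi\int_0^\infty\frac{|G_k(s)|^2}{(s+t)^2}ds\le\int\frac{|\bar v_k(0)|^2}{r^2}dx\to0 .\qedhere$$
\end{proof}

\section{Appendix II}

The next statement is essentially due to Kenig and Merle \cite{KM}, who worked in dimensions $3\le n\le5$ with additional weighted bounds. We give a proof of the version we need.

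\begin{prop}\label{self}
Let $p=p_c$ and $w\in H^1_0(B_1)$. If $U=t^{-a}w(x/t)$ solves $\Box U=|U|^{p-1}U$ in $\{|x|<t\}$ in the sense of distributions, then $w=0$.
\end{prop}

\begin{proof}
The restriction $\phi$ of $U$ to the unit hyperboloid solves $-\Delta_{\mathbf H}\phi-\frac{n(n-2)}4\phi=|\phi|^{p-1}\phi$, where $\Delta_{\mathbf H}$ is the hyperbolic Laplacian.
By conformal covariance, passing to the Poincar\'e ball, the function
$$v(z)=\Big(\frac2{1+|z|^2}\Big)^aw(y),\qquad y=\frac{2z}{1+|z|^2},$$
belongs to $H^1_{loc}(B_1)$ and solves $-\Delta v=|v|^{p-1}v$ in $B_1$. Let $d=1-|z|$. Near the boundary, $1-|y|$ is comparable to $d^2$ and $dy$ is comparable to $d\,dz$.
So Hardy's inequality in $H^1_0(B_1)$, applied to $w$, gives
\begin{equation}\label{bh}
\int_{B_1}|v|^2d^{-3}\,dz<\infty .
\end{equation}
By \eqref{trace} applied to $w$, we have $\|v\|_{L^q(\partial B_r)}\to0$ as $r\to1$. Hence, by \eqref{GN},
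$$\int_{\partial B_r}|v|^{2^*}\le\frac12\int_{\partial B_r}(|\nabla v|^2+|v|^2)\qquad\hbox{for almost every $r$ close to $1$.}$$
Let $\zeta_\delta$ be a radial cutoff, equal to $0$ for $d\le\delta$ and to $1$ for $d\ge2\delta$, with $|D^i\zeta_\delta|\le C\delta^{-i}$. Testing the equation against $\zeta_\delta^2v$ and absorbing the nonlinear term near the boundary, we get
$$\int\zeta_\delta^2|\nabla v|^2dz\le C+C\delta^{-2}\int_{d<2\delta}|v|^2dz\le C.$$
Thus $v\in H^1(B_1)\subset L^{2^*}(B_1)$.

Now test against $\zeta_\delta\varphi$ with $\varphi\in C_c^\infty(\R^n)$. The terms containing derivatives of $\zeta_\delta$ are bounded by
$$C\delta^{-2}\int_{d<2\delta}|v|\,dz\le C\Big(\int_{d<2\delta}|v|^2d^{-3}dz\Big)^{1/2},$$
which tends to zero by \eqref{bh}. So the extension of $v$ by zero solves the equation in all of $\R^n$. It belongs to $W^{2,\frac{2n}{n+2}}_{loc}$ and satisfies $|\Delta v|\le|v|^{p-1}|v|$, with $|v|^{p-1}\in L^{n/2}$.
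By the unique continuation theorem of Jerison and Kenig \cite{JK}, such a function is identically zero if it vanishes on a nonempty open set. Hence $v=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. Alexakis, A. Shao, {\em On the profile of energy concentration at blow-up points for subconformal focusing nonlinear waves}, arXiv:1412.6844.

\bibitem{BNO} G. Bellettini, M. Novaga, G. Orlandi, {\em Time-like Lorentzian minimal submanifolds as singular limits of nonlinear wave equations}, arXiv:0811.3741.

\bibitem{Br} A. R. Brodsky, {\em On the asymptotic behavior of solutions of the wave equations}, Proc. Amer. Math. Soc. 18 (1967).

\bibitem{BCLPZ} A. Bulut, M. Czubak, D. Li, N. Pavlovi\'c, X. Zhang, {\em Stability and unconditional uniqueness of solutions for energy critical wave equations in high dimensions}, arXiv:0911.4534.

\bibitem{CHS} X. Chen, J. Holmer, S. Shen, {\em Conformal soliton resolution for the 3D energy-critical wave equation: elliptic and geometric equivalences}, arXiv:2612.11685.

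\bibitem{CF} R. Coifman, C. Fefferman, {\em Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974).

\bibitem{DJKM} T. Duyckaerts, H. Jia, C. Kenig, F. Merle, {\em Soliton resolution along a sequence of times for the focusing energy critical wave equation}, Geom. Funct. Anal. 27 (2017).

\bibitem{DKM} T. Duyckaerts, C. Kenig, F. Merle, {\em Classification of radial solutions of the focusing, energy-critical wave equation}, Camb. J. Math. 1 (2013).

\bibitem{Ge} P. G\'erard, {\em Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998).

\bibitem{JK} D. Jerison, C. Kenig, {\em Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. 121 (1985).

\bibitem{KM} C. Kenig, F. Merle, {\em Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation}, Acta Math. 201 (2008).

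\bibitem{Kl} S. Klainerman, {\em Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Le} H. A. Levine, {\em Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+{\mathcal F}(u)$}, Trans. Amer. Math. Soc. 192 (1974).

\bibitem{LS} L. Li, R. Shen, {\em Energy distribution of solutions to defocusing semi-linear wave equation in higher dimensional space}, arXiv:2106.13994.

\bibitem{Mo} C. Morawetz, {\em Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968).

\bibitem{PV} B. Perthame, L. Vega, {\em Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal. 164 (1999).

\bibitem{Sh} R. Shen, {\em Inward/outward energy theory of wave equation in higher dimensions}, arXiv:1912.02428.

\bibitem{VV} L. Vega, N. Visciglia, {\em On the equipartition of energy for the critical NLW}, arXiv:0805.0205.

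\end{thebibliography}

\end{document}
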